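\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\clo}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[Recovery of an anisotropic elastic body]{Recovery of every smooth anisotropic elastic body from one boundary input under slow rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

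\begin{abstract}
We study the recovery of the density and the 21 elastic moduli of a three-dimensional body from displacement and traction on a small part of its boundary. We prove global uniqueness for all smooth, strongly convex media, provided that the body is observed while it rotates. One fixed boundary displacement is applied at a sequence of spin rates tending to zero about each of 28 fixed axes. The tractions determine the density, the stiffness tensor and the shape of the body. There is no gauge freedom, no genericity assumption, and no condition on the rays or on the symmetry class. Under additional hypotheses we also prove a finite-time version, and a version in which a weak magnetic field replaces the rotation.
\end{abstract}

\maketitle

\section{Introduction} \label{Section:Intro}

Muscle, bone and most rocks carry waves whose speed depends on direction and polarization. Acosta \cite{Acosta} recovered a conformal factor in an anisotropic scalar wave equation from one measurement, and proposed that equation as a preliminary model for such tissues. Here we treat the elastic system itself, with all of its coefficients unknown.

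Let the body rotate at the rate $\omega$ about a unit vector $n$, and put $Ju=n\times u$. In the rotating frame the displacement satisfies
\begin{align}
\rho\,\big(\partial_t^2u+2\omega J\partial_tu+\kappa\,\omega^2J^2u\big)=\dv(C\nabla u), \label{Eqn:Model}
\end{align}
where $\rho(x)$ is the density, $C(x)$ is the stiffness tensor and $(C\nabla u)_{ij}=C_{ijkl}\partial_lu_k$. The choice $\kappa=1$ is the model of Schoenberg and Censor \cite{SC}, and $\kappa=0$ retains the Coriolis force only. We allow either choice. The inverse problem is to find $\rho$ and $C$ from data on an open part $\Gamma$ of the boundary.

Earlier work, which concerns $\omega=0$, uses two kinds of data.
\begin{itemize}
\item[(i)] \emph{Boundary traces of a few waves with known, nonzero initial displacement.} This line of work begins with \cite{BK} and includes \cite{SU,Acosta} for scalar speeds and \cite{IIY} for isotropic elasticity. It requires convexity or controllability, and an initial state that illuminates the interior.
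\item[(ii)] \emph{The Dirichlet-to-Neumann map.} For isotropic media see \cite{Rachele,SUV} and the recent global theorems \cite{OpenAI,DD,DDDZ}. For anisotropic media there are results on piecewise homogeneous tensors \cite{CNO}, piecewise analytic tensors with symmetries \cite{HNZ}, transverse isotropy under geometric conditions \cite{HUV}, perturbations in scattering \cite{LMOSZ}, and the possible gauge groups \cite{IS}. Generic tensors were recently shown to be determined on the boundary \cite{ISSW}.
\end{itemize}

The boundary control method solves the scalar problem in complete generality, but it does not extend to a general $C$. The three wave speeds can cross, and the required unique continuation theorem is not available. We show that rotation removes both obstacles. Our contributions are the following.
\begin{itemize}
\item[(a)] We prove uniqueness for \emph{every} smooth density and \emph{every} smooth strongly convex stiffness tensor (Main Theorem \ref{Thm:Main1}). To our knowledge, no earlier theorem for linear elastic waves covers this whole class.
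\item[(b)] The initial data vanish, the patch $\Gamma$ is arbitrary, and one boundary input serves for all media and all spins. The inaccessible part of the boundary is recovered as well.
\item[(c)] We derive a formula, (\ref{Eqn:Recovery}) below, that extracts from the data the Dirichlet-to-Neumann map of a \emph{scalar} operator for each axis. Boundary control determines each of these operators up to its own diffeomorphism.
\item[(d)] We show that the symmetries of a stiffness tensor force all these diffeomorphisms to be the identity (Lemma \ref{Lemma:Rigidity}). The same lemma yields Main Theorems \ref{Thm:Main2} and \ref{Thm:Main3}.
\end{itemize}

The results have limits. We do not settle uniqueness from data at $\omega=0$ alone, and the single input is applied at infinitely many spin rates. As in \cite{SC}, the coefficients do not depend on $\omega$, so the prestress caused by rotation is neglected. The proof uses analytic continuation and gives no stability estimate.

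Several tools are borrowed. The boundary control method is due to Belishev \cite{Belishev} and Belishev--Kurylev \cite{BelKur}, and we use the version of Kurylev--Oksanen--Paternain \cite{KOP}. The idea of encoding many inputs in one appears in \cite{CY,HLO,KLLY}. Formula (\ref{Eqn:Recovery}) is a large coupling limit in the spirit of \cite{Simon}. The passage from injective complex symbols to systems of finite type is classical \cite{Spencer,Smith}. Section \ref{Section:Control} collects the scalar theory, Section \ref{Section:Inverse} states the results, and Section \ref{Section:Proof} proves them.

\section{Background on Boundary Control} \label{Section:Control}

Throughout, $\Omega$ and $\tilde\Omega$ are bounded connected open subsets of $\R^3$ with $C^\infty$ boundaries. They share a boundary patch: for some open $O\subset\R^3$ we have $\Omega\cap O=\tilde\Omega\cap O$ and $\Gamma=\partial\Omega\cap O\neq\emptyset$. The outward unit normal is $\nu$. A tilde marks objects belonging to $\tilde\Omega$, coefficients are $C^\infty$ up to the boundary, and Dirichlet data on $\Gamma$ are extended by zero. Repeated indices are summed. The dot product and all tensors are extended to complex vectors multilinearly, without conjugation.

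Let $\rho>0$, and let $h=G+iW$ be a positive definite Hermitian matrix field, with $G$ real symmetric and $W$ real antisymmetric. Consider the scalar operator
\begin{align}
P=-\rho^{-1}\partial_j\,\rho h^{jl}\partial_l=-\rho^{-1}\partial_j\,\rho G^{jl}\partial_l-iX^l\partial_l,
\qquad X^l=\rho^{-1}\partial_j(\rho W^{jl}). \label{Eqn:P}
\end{align}
For $\mu\geq0$ and $\varphi\in C_c^\infty(\Gamma)$, let $(P+\mu)\phi=0$ with $\phi|_{\partial\Omega}=\varphi$, and set
\[
N(\mu)\varphi=\rho\,\nu_jh^{jl}\partial_l\phi\,|_\Gamma .
\]
The hyperbolic version of $N$ is defined by the same formula, with $(\partial_t^2+P)\phi=0$ and zero initial data.

Introduce the metric $g=G^{-1}$ and the weight $m=\rho(\det G)^{1/2}$, so that $\rho\,dx=m\,dV_g$. The operator $L=m^{1/2}Pm^{-1/2}$ is symmetric in $L^2(dV_g)$ and has the form
\begin{align}
L=(d+iA)^*(d+iA)+q,\qquad A=\tfrac12\,g(X,\cdot), \label{Eqn:L}
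\end{align}
with $q$ real. Let $\nu_g$ be the outward unit normal for $g$. Denote by $\Xi(\mu)$ the Dirichlet-to-Neumann map of $L+\mu$ on $\Gamma$, with Neumann trace $\partial_{\nu_g}v+iA(\nu_g)v$. Then
\begin{align}
N(\mu)\varphi=\rho\,G(\nu,\nu)^{1/2}\big(m^{-1/2}\,\Xi(\mu)\,m^{1/2}-\vartheta\big)\varphi+i\rho\,W(\nu,d\varphi), \label{Eqn:Conversion}
\end{align}
where $\vartheta=\frac12\partial_{\nu_g}\log m+iA(\nu_g)$. The last term is a tangential derivative. The same relation holds between the hyperbolic versions of $N$ and $\Xi$.

The next statement is \cite[Theorem 1.1]{KOP} for trivial line bundles. It rests on approximate controllability, which holds on every manifold by Tataru's theorem \cite{Tataru}.

\begin{theorem}[Boundary control] \label{Thm:BC}
Let $L$ and $\tilde L$ have the form (\ref{Eqn:L}), with real one-forms and potentials. Suppose that
\begin{align}
\tau>2\max_{x\in\clo\Omega}d_g(x,\Gamma)\quad\text{and}\quad\tau>2\max_{x\in\clo{\tilde\Omega}}d_{\tilde g}(x,\Gamma), \label{Eqn:Time}
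\end{align}
and that the hyperbolic versions of $\Xi$ and $\tilde\Xi$ agree on $(0,\tau)\times\Gamma$ for all inputs in $C_c^\infty((0,\tau)\times\Gamma)$. Then there are an isometry $\Psi:(\clo\Omega,g)\to(\clo{\tilde\Omega},\tilde g)$ and a smooth function $z$ of modulus one, with $\Psi=\mathrm{id}$ and $z=1$ on $\Gamma$, such that $q=\tilde q\circ\Psi$ and the map $\tilde v\mapsto z\,(\tilde v\circ\Psi)$ intertwines $d+i\tilde A$ with $d+iA$.
\end{theorem}

We need the following consequence for operators in the divergence form (\ref{Eqn:P}).

\begin{lemma} \label{Lemma:Scalar}
\textup{(a)} If $N(\mu)=\tilde N(\mu)$ for all $\mu\geq0$, then at each point of $\Gamma$ and for all $\xi\in\R^3$ the quantities
\begin{align}
\rho^2G(\nu,\nu),\qquad \rho^2\big(G(\nu,\nu)G(\xi,\xi)-G(\nu,\xi)^2\big),\qquad \rho\,W(\nu,\xi) \label{Eqn:Invariants}
\end{align}
are the same for $P$ and $\tilde P$.

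\textup{(b)} If in addition $\rho=\tilde\rho$ and $h=\tilde h$ on $\Gamma$, then there is a diffeomorphism $\Psi:\clo\Omega\to\clo{\tilde\Omega}$ such that
\begin{equation} \label{Eqn:Equivalence}
\begin{gathered}
\tilde G\circ\Psi=D\Psi\,G\,D\Psi^T,\qquad(\tilde\rho\circ\Psi)\det D\Psi=\rho,\qquad\tilde X\circ\Psi=D\Psi\,X,\\
\Psi=\mathrm{id}\quad\text{and}\quad D\Psi=I\quad\text{on }\Gamma.
\end{gathered}
\end{equation}

\textup{(c)} Such a $\Psi$ also exists if $(\rho,h)=(\tilde\rho,\tilde h)$ near $\Gamma$ and the hyperbolic versions of $N$ and $\tilde N$ agree up to a time $\tau$ satisfying (\ref{Eqn:Time}).
\end{lemma}

\begin{proof}
Add a variable $y\in S^1$, and let $\Xi$ be the Dirichlet-to-Neumann map of $L-\partial_y^2$ on $\Omega\times S^1$. It acts on $\varphi(x)e^{ijy}$ as $\Xi(j^2)$. Define $N$ in the same way. Then (\ref{Eqn:Conversion}) relates $N$ to $\Xi$, and the hypothesis of (a) gives $N=\tilde N$ on $\Gamma\times S^1$.

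We recall the symbol of $\Xi$ from \cite{LU} and \cite[Section 8]{DKSU}. Let $k(t)$ be the dual metric on the hypersurface at distance $t$ from the boundary, in boundary normal coordinates, and let $k'=\partial_tk(0)$. Then $\Xi$ is a classical pseudodifferential operator, and at the covector $\zeta=(\xi,\sigma)$ its symbol is
\begin{align}
|\zeta|+\frac14\Big(\frac{k'(\zeta,\zeta)}{|\zeta|^2}-\tr k'\Big)+\frac{\langle A,\zeta\rangle}{|\zeta|}+r_0(x,\zeta)+O(|\zeta|^{-1}). \label{Eqn:Symbol}
\end{align}
Norms, traces and inner products refer to $k(0)$. The term $r_0$ has degree zero and depends only on $k(0)$ and the boundary coordinates.

Since $|\zeta|^2=\sigma^2+G(\xi,\xi)-G(\nu,\xi)^2/G(\nu,\nu)$, the principal symbol of $N$ is
\[
\rho\big(G(\nu,\nu)\sigma^2+G(\nu,\nu)G(\xi,\xi)-G(\nu,\xi)^2\big)^{1/2}-\rho\,W(\nu,\xi).
\]
Its even and odd parts give (\ref{Eqn:Invariants}) for tangential $\xi$. These quantities do not change when a multiple of $\nu$ is added to $\xi$, which proves (a).

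In case (b), formula (\ref{Eqn:Conversion}) shows that $\Xi-\tilde\Xi$ is multiplication by $\vartheta-\tilde\vartheta$. With $D=k'-\tilde k'$, formula (\ref{Eqn:Symbol}) gives
\[
\tfrac14\big(D(\zeta,\zeta)-\tr D\big)+\langle A-\tilde A,\zeta\rangle=\vartheta-\tilde\vartheta\qquad\text{for }|\zeta|=1.
\]
Adding this for $\zeta$ and $-\zeta$, we see that $D(\zeta,\zeta)$ is constant on the unit sphere. It vanishes at $\zeta=dy$. Hence $D=0$ and $\vartheta=\tilde\vartheta$. Now (\ref{Eqn:Conversion}) gives $\Xi(\mu)=\tilde\Xi(\mu)$ for all $\mu\geq0$, and the hyperbolic maps agree for all times by uniqueness of the Laplace transform. In case (c), the equality $\vartheta=\tilde\vartheta$ is immediate, and (\ref{Eqn:Conversion}) shows that the hyperbolic maps agree up to time $\tau$.

In both cases Theorem \ref{Thm:BC} provides $\Psi$ and $z$. Since $P$ and $\tilde P$ annihilate constants, both $m^{1/2}$ and $z\,(\tilde m^{1/2}\circ\Psi)$ solve $Lv=0$. On $\Gamma$ both have Dirichlet trace $m^{1/2}$ and Neumann trace $\vartheta m^{1/2}$. They are therefore equal, by unique continuation for scalar elliptic equations. As $|z|=1$, we get $z=1$ and $\tilde m\circ\Psi=m$, and so $\Psi^*\tilde A=A$. The isometry $\Psi$ fixes $\Gamma$ and sends $\nu_g$ to $\nu_{\tilde g}=\nu_g$. Thus $D\Psi=I$ on $\Gamma$, and $\det D\Psi>0$ everywhere. The invariance of $g$, $m$ and $A$ now gives (\ref{Eqn:Equivalence}).
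\end{proof}

\section{Inverse Problem and Recovery Formula} \label{Section:Inverse}

An \emph{elastic tensor} is a real or complex tensor with $C_{ijkl}=C_{jikl}=C_{klij}$. We write $C(Y,Z)=C_{ijkl}Y_{ij}Z_{kl}$. A real elastic tensor is \emph{strongly convex} if $C(Y,Y)>0$ for every real symmetric $Y\neq0$. A \emph{body} is a triple $(\Omega,\rho,C)$ with $\rho>0$ and $C$ strongly convex on $\clo\Omega$. We put $a=C/\rho$.

The forward problem is
\begin{subequations} \label{Eqn:Forward}
\begin{align}
&\rho\,(\partial_t^2+2\omega J\partial_t+\kappa\omega^2J^2)u=\dv(C\nabla u)&&\text{in }(0,\infty)\times\Omega, \label{Eqn:ForwardPDE}\\
&u=0\quad\text{and}\quad\partial_tu=0&&\text{on }\{t=0\}\times\Omega,\\
&u=f&&\text{on }(0,\infty)\times\Gamma,\\
&u=0&&\text{on }(0,\infty)\times(\partial\Omega\setminus\Gamma).
\end{align}
\end{subequations}
For smooth Dirichlet data vanishing near $t=0$, it has a unique smooth solution by Korn's inequality, the energy method and elliptic regularity. We measure the traction
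\[
\lambda_{n,\omega}=(C\nabla u)\nu\qquad\text{on }(0,\infty)\times\Gamma.
\]

\begin{assumption}[Spins] \label{Assump:Spins}
The axes form a finite set $\Ax$ of unit vectors, and no nonzero homogeneous polynomial of degree six vanishes on all of $\Ax$. The rates form a sequence of nonzero real numbers $\omega_k\to0$.
\end{assumption}

Multiplying by a power of $n_1$, we see that every homogeneous polynomial of degree at most six is determined by its values on $\Ax$.

\begin{definition}[The input] \label{Def:Input}
Choose a countable subset of $C_c^\infty(\Gamma;\R^3)$ that is dense for the $C^1$ norm, and let the sequence $\varphi_1,\varphi_2,\dots$ list each of its elements infinitely often. Choose $c_j>0$ with $c_j\|\varphi_j\|_{C^j(\Gamma)}\leq2^{-j}$, the norms being defined by covariant derivatives. Let $\chi$ be smooth, with $\chi=0$ for $t\leq1$ and $\chi=1$ for $t\geq2$. Set
\[
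f_*(t,x)=\chi(t)\sum_{j=1}^\infty c_j\cos(t/j)\,\varphi_j(x).
\]
\end{definition}

This input depends only on $\Gamma$. Its extension by zero is smooth, and each of its derivatives is bounded.

\begin{problem}[Inverse Problem]
Given the tractions $\lambda_{n,\omega_k}$ produced by $f_*$, for $n\in\Ax$ and $k\geq1$, determine $(\Omega,\rho,C)$.
\end{problem}

To derive the recovery formula, fix $n$. For $(s,\omega)\in\C^2$ put $M=s^2+2s\omega J+\kappa\omega^2J^2$ and
\[
\En_{s,\omega}(u,v)=\int_\Omega\big(C(\nabla u,\nabla\bar v)+\rho\,Mu\cdot\bar v\big)\,dx.
\]
Consider the open set of $(s,\omega)$ at which the real part of this form is coercive on $H_0^1$ for both bodies under comparison. By the inequalities of Korn and Poincar\'e, it contains every point at which $M$ is Hermitian and nonnegative. Let $\Dom$ be its connected component containing $(0,0)$.

Let $\varphi$ and $\psi$ lie in the $C^1$ closure of $C_c^\infty(\Gamma;\C^3)$. For $(s,\omega)\in\Dom$ define
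\[
\Lambda_n(s,\omega)(\varphi,\psi)=\En_{s,\omega}(u,v),
\]
where $u$ has trace $\varphi$ and satisfies $\En_{s,\omega}(u,\cdot)=0$ on $H_0^1$, and $v$ is any extension of $\psi$. By the Lax--Milgram theorem this is well defined and holomorphic in $\Dom$.

The matrix $S=iJ$ is Hermitian with eigenvalues $-1,0,1$. Let $e$ be a unit eigenvector with $Se=-e$, that is, a circular polarization about $n$. In a positively oriented orthonormal basis with third vector $n$ we can take $e=(1,-i,0)/\sqrt2$, so that
\begin{align}
\bar e_ie_k=\tfrac12(\delta_{ik}-n_in_k)-\tfrac i2\,\epsilon_{ikp}n_p . \label{Eqn:Polarization}
\end{align}
Let $N_n(\mu)$ be the scalar map of Section \ref{Section:Control} for the coefficients $\rho$ and $h^{jl}=a_{ijkl}\bar e_ie_k$. This matrix is positive definite, because the symmetrized product $e\odot\xi$ of two nonzero vectors is nonzero.

\begin{lemma}[Recovery formula] \label{Lemma:Recovery}
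For $\mu,\beta\geq0$ let $s_\beta=\beta+((1-\kappa)\beta^2+\mu)^{1/2}$. Then $(s_\beta,i\beta)\in\Dom$, and for scalar $\varphi,\psi\in C_c^\infty(\Gamma)$,
\begin{align}
\int_\Gamma\big(N_n(\mu)\varphi\big)\bar\psi\,dS=\lim_{\beta\to\infty}\Lambda_n(s_\beta,i\beta)(\varphi e,\psi e). \label{Eqn:Recovery}
\end{align}
\end{lemma}

\begin{proof}
At $(s_\beta,i\beta)$ we have $M=s_\beta^2+2s_\beta\beta S+\kappa\beta^2S^2$. This matrix is Hermitian and $Me=\mu e$. Its other eigenvalues are $s_\beta^2$ and $\mu+4s_\beta\beta$, both at least $\beta^2$. As $\mu,\beta\geq0$ vary, the points $(s_\beta,i\beta)$ form a connected set containing the origin. Hence they lie in $\Dom$.

By polarization we may take $\psi=\varphi$. The number $I_\beta=\Lambda_n(s_\beta,i\beta)(\varphi e,\varphi e)$ is the minimum of $\En_{s_\beta,i\beta}(u,u)$ over all $u$ with trace $\varphi e$. The left side $I$ of (\ref{Eqn:Recovery}) is the minimum of the same energy over those $u$ that have the form $\phi e$. Thus $I_\beta\leq I$.

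It follows that the minimizers $u_\beta$ are bounded in $H^1$, by Korn's inequality, and that $u_\beta-(u_\beta\cdot\bar e)e$ is $O(1/\beta)$ in $L^2$. So every weak limit point has the form $\phi e$, with $\phi$ of trace $\varphi$. Since $Mu\cdot\bar u\geq\mu|u\cdot\bar e|^2$, weak lower semicontinuity gives $\liminf I_\beta\geq I$.
\end{proof}

Our principal result is the following.

\begin{main} \label{Thm:Main1}
Let $\kappa\in\{0,1\}$ and let Assumption \ref{Assump:Spins} hold. Let $(\Omega,\rho,C)$ and $(\tilde\Omega,\tilde\rho,\tilde C)$ be any two bodies sharing the patch $\Gamma$. If the input $f_*$ produces tractions with
\[
\lambda_{n,\omega_k}=\tilde\lambda_{n,\omega_k}\quad\text{on }(0,\infty)\times\Gamma,\qquad n\in\Ax,\quad k\geq1,
\]
then $\Omega=\tilde\Omega$, $\rho=\tilde\rho$ and $C=\tilde C$.
\end{main}

\begin{remark}
Trapped rays, caustics and crossings of the wave speeds are all allowed, and the symmetry class of $C$ may change from point to point. No controllability or unique continuation property of the elastic system is used.
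\end{remark}

\begin{remark}
The input $f_*$ serves only to determine $\Lambda_n$. Hence the time-harmonic displacement-to-traction maps on $\Gamma$, for frequencies and spin rates in arbitrarily small intervals about zero, also determine the body.
\end{remark}

In the next two results only the components of displacement and traction along $n$ are used. They need an additional hypothesis.

\begin{assumption} \label{Assump:Axial}
We have $(\rho,C)=(\tilde\rho,\tilde C)$ near $\Gamma$, and $C(\xi\otimes\xi,\eta\otimes\eta)\geq0$ on $\clo\Omega$ for all $\xi,\eta\in\R^3$.
\end{assumption}

The inequality is required of one body only. For an isotropic medium it says that the first Lam\'e parameter is nonnegative.

\begin{main} \label{Thm:Main2}
Let $\kappa=0$ and let Assumptions \ref{Assump:Spins} and \ref{Assump:Axial} hold. Let $\tau$ satisfy (\ref{Eqn:Time}) for the metrics $g^{jl}=a_{ijkl}n_in_k$ and $\tilde g^{jl}=\tilde a_{ijkl}n_in_k$, for every $n\in\Ax$. Suppose that
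\[
n\cdot\lambda_{n,\omega_k}=n\cdot\tilde\lambda_{n,\omega_k}\quad\text{on }(0,\tau)\times\Gamma,\qquad n\in\Ax,\quad k\geq1,
\]
for all inputs $f=\varphi n$ with $\varphi\in C_c^\infty((0,\tau)\times\Gamma)$. Then the two bodies coincide.
\end{main}

Finally, consider a perfectly conducting body at rest in a uniform magnetic field $\omega n$. Such a field exerts no static force, so it causes no prestress. In suitable units the equation of motion is \cite{Knopoff}
\begin{align}
\rho\,\partial_t^2u=\dv(C\nabla u)+\omega^2\big(\curl\curl(u\times n)\big)\times n. \label{Eqn:Magnetic}
\end{align}

\begin{main} \label{Thm:Main3}
Replace (\ref{Eqn:ForwardPDE}) by (\ref{Eqn:Magnetic}), and let Assumptions \ref{Assump:Spins} and \ref{Assump:Axial} hold. Suppose that, for all $n\in\Ax$ and $k\geq1$, the input $(n\cdot f_*)n$ produces tractions with $n\cdot\lambda_{n,\omega_k}=n\cdot\tilde\lambda_{n,\omega_k}$ on $(0,\infty)\times\Gamma$. Then the two bodies coincide.
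\end{main}

\begin{example}
One may take for $\Ax$ the 28 directions of the vectors $(i,j,k)$ with nonnegative integer entries and $i+j+k=6$. Indeed, these points are the standard nodes for Lagrange interpolation of degree six on a triangle. Assumption \ref{Assump:Spins} is preserved when an invertible linear map is applied to the directions. So the axes can be placed in an arbitrarily narrow cone.
\end{example}

\section{Proof of Main Results} \label{Section:Proof}

For an elastic tensor $B$ and arbitrary vectors $e,\xi,\eta\in\C^3$, write
\[
b_B(e;\xi,\eta)=B_{ijkl}\,e_i\xi_je_k\eta_l,\qquad b_B(e,\xi)=b_B(e;\xi,\xi).
\]
The first expression is symmetric in $\xi$ and $\eta$. If $B$ is strongly convex and $e\neq0$ is real, then $b_B(e;\cdot,\cdot)$ is real and positive definite. The minor symmetries give the identity
\begin{align}
b_B(e,\xi)=b_B(\xi,e), \label{Eqn:Swap}
\end{align}
which is the source of the rigidity below. Also, $b_B$ determines $B$. Indeed, $b_B=0$ implies $B_{ijkl}=-B_{kjil}$, and a tensor that is antisymmetric in $i,k$ and symmetric in $k,l$ vanishes.

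We use two families of scalar operators (\ref{Eqn:P}), each with density $\rho$ and $h=G_n[a]+iW_n[a]$. The \emph{circular} family, which comes from (\ref{Eqn:Polarization}), is given by
\[
G_n[B]^{jl}=\tfrac12B_{ijkl}\big((n\cdot n)\delta_{ik}-n_in_k\big),\qquad W_n[B]^{jl}=-\tfrac12B_{ijkl}\,\epsilon_{ikp}n_p .
\]
The \emph{axial} family is given by $G_n[B]^{jl}=B_{ijkl}n_in_k$ and $W_n[B]=0$.

In both cases, the quadratic form $n\mapsto G_n[B](\xi,\eta)$ is the image of $e\mapsto b_B(e;\xi,\eta)$ under a fixed linear bijection of the space of quadratic forms. On matrices this bijection is $Q\mapsto\frac12((\tr Q)I-Q)$ or the identity. We may therefore pass freely between linear identities for $G_n$, valid for all $n$, and the same identities for $b$.

The proofs rest on two lemmas, which are established afterwards. Assumption \ref{Assump:Spins} is in force throughout.

\begin{lemma}[Boundary values] \label{Lemma:Boundary}
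Suppose that at a point of $\Gamma$ the quantities (\ref{Eqn:Invariants}) of the circular family agree for two bodies, for all $n\in\Ax$. Then $\rho=\tilde\rho$ and $C=\tilde C$ at that point.
\end{lemma}

\begin{lemma}[Rigidity] \label{Lemma:Rigidity}
Consider either the circular family, or the axial family under Assumption \ref{Assump:Axial}. Suppose that $(\rho,C)=(\tilde\rho,\tilde C)$ on $\Gamma$, and that for each $n\in\Ax$ the scalar operators of the two bodies are related as in (\ref{Eqn:Equivalence}) by a diffeomorphism $\Psi_n$. Then every $\Psi_n$ is the identity, and the bodies coincide.
\end{lemma}

\begin{proof}[Proof of Main Theorem \ref{Thm:Main1}]
Fix $n\in\Ax$, and choose $\delta>0$ so that $\Dom$ contains the bidisc $|s|,|\omega|<\delta$. We first show that $\Lambda_n=\tilde\Lambda_n$.

Let $\omega=\omega_k$ with $|\omega|<\delta$. The energy $\int\rho|\partial_tu|^2+\En_{0,\omega}(u,u)$ is equivalent to the squared norm of $H_0^1\times L^2$. Since $J$ is skew, it is conserved by the homogeneous problem. Subtracting an extension of $f_*$, we see that $u$ and its time derivatives grow at most linearly in $H^1$, and then in $H^2$ by elliptic regularity. We may thus take Laplace transforms in time. For $\psi\in C_c^\infty(\Gamma;\C^3)$ we get
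\[
\int_\Gamma\hat\lambda_{n,\omega}(s)\cdot\bar\psi\,dS=\Lambda_n(s,\omega)\big(\hat f_*(s),\psi\big),\qquad\operatorname{Re}s>0,\quad|s|<\delta,
\]
and likewise for the other body. By dominated convergence in the series defining $f_*$,
\[
\sigma\hat f_*(\sigma+i/j)\to\tfrac12c_j\varphi_j\quad\text{in }C^1\text{ as }\sigma\downarrow0.
\]
Hence $(\Lambda_n-\tilde\Lambda_n)(i/j,\omega)(\varphi_j,\psi)=0$ whenever $1/j<\delta$.

Each member $\varphi$ of the dense set in Definition \ref{Def:Input} equals $\varphi_j$ for infinitely many $j$. So the zeros of the holomorphic function $s\mapsto(\Lambda_n-\tilde\Lambda_n)(s,\omega)(\varphi,\psi)$ accumulate at $0$, and it vanishes for $|s|<\delta$. This holds for $\omega=\omega_k\to0$, and therefore on the whole bidisc. By density and analytic continuation, $\Lambda_n=\tilde\Lambda_n$ on $\Dom$.

Lemma \ref{Lemma:Recovery} now gives $N_n(\mu)=\tilde N_n(\mu)$ for all $\mu\geq0$ and $n\in\Ax$. By Lemmas \ref{Lemma:Scalar}(a) and \ref{Lemma:Boundary}, we have $(\rho,C)=(\tilde\rho,\tilde C)$ on $\Gamma$. Lemma \ref{Lemma:Scalar}(b) then provides the diffeomorphisms $\Psi_n$, and Lemma \ref{Lemma:Rigidity} applies.
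\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Thm:Main2}]
Fix $n$ and $\varphi$, and let $\Phi$ be a smooth extension of $\varphi$ vanishing near $t=0$. Let $u_\omega$ be the solution of (\ref{Eqn:Forward}). Since $Jn=0$, the difference $u_\omega-\Phi n$ solves a problem with zero initial and boundary data and a source independent of $\omega$. The Coriolis term is a bounded perturbation of the generator on $H_0^1\times L^2$. By the Dyson series, $u_\omega$ is an entire function of $\omega$ with values in $H^1((0,\tau)\times\Omega)$. For real $\omega$ the perturbation is skew, so $u_\omega$ is bounded in that space uniformly in $\omega$.

For smooth scalar $\psi$ with compact support in $[0,\tau)\times(\Omega\cup\Gamma)$, we have
\begin{align}
\int_0^\tau\!\!\int_\Gamma(n\cdot\lambda_{n,\omega})\,\psi=\int_0^\tau\!\!\int_\Omega\Big(C\big(\nabla u_\omega,\nabla(\psi n)\big)-\rho\,(n\cdot\partial_tu_\omega)\,\partial_t\psi\Big). \label{Eqn:Weak}
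\end{align}
The right side is entire in $\omega$. Hence $n\cdot\lambda_{n,\omega}=n\cdot\tilde\lambda_{n,\omega}$ for all $\omega$.

Let $\omega\to+\infty$, and let $u$ be a weak limit point of $u_\omega$. Dividing the equation by $\omega$ gives $J\partial_tu=0$. As $u|_{t=0}=0$, it follows that $u=\phi n$, where $\phi$ has boundary value $\varphi$. Passing to the limit in (\ref{Eqn:Weak}) for $\psi$ vanishing near $\partial\Omega$, we find that $\phi$ is the weak solution of $(\partial_t^2+P)\phi=0$ with zero initial data, where $P$ belongs to the axial family. For general $\psi$, the limit of (\ref{Eqn:Weak}) is the pairing of $\psi$ with the Neumann trace of $\phi$.

Thus the hyperbolic scalar maps of the two bodies agree up to time $\tau$. Lemmas \ref{Lemma:Scalar}(c) and \ref{Lemma:Rigidity} complete the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Thm:Main3}]
Define $\Dom$ and $\Lambda_n$ as before, using the form
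\[
\En_{s,\omega}(u,v)=\int_\Omega\Big(C(\nabla u,\nabla\bar v)+s^2\rho\,u\cdot\bar v+\omega^2\curl(u\times n)\cdot\curl(\bar v\times n)\Big)dx.
\]
Now $\Dom$ contains $\R^2$. The magnetic term vanishes when $v=\psi n$, so $\Lambda_n(s,\omega)(\varphi n,\psi n)$ is the pairing of $\bar\psi$ with the axial traction. The first part of the proof of Main Theorem \ref{Thm:Main1}, with $(n\cdot\varphi_j)n$ in place of $\varphi_j$, shows that this quantity is the same for both bodies throughout $\Dom$.

Take $s=\mu^{1/2}$ and let $\omega\to+\infty$. As in Lemma \ref{Lemma:Recovery}, the minimal energy for the trace $\varphi n$ is at most the minimum over fields $\phi n$. So the minimizers are bounded in $H^1$, and every weak limit point $u$ satisfies
\[
0=\curl(u\times n)=(n\cdot\nabla)u-(\dv u)\,n.
\]
Hence $(n\cdot\nabla)(u\times n)=0$. Since $u\times n\in H_0^1(\Omega)$, this forces $u\times n=0$. By lower semicontinuity, the minimal energies converge to the minimum over fields $\phi n$.

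It follows that the maps $N(\mu)$ of the axial family agree for all $\mu\geq0$, and so do their hyperbolic versions. We conclude again by Lemmas \ref{Lemma:Scalar}(c) and \ref{Lemma:Rigidity}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{Lemma:Boundary}]
Put $\gamma_n=G_n[C]$, $\tilde\gamma_n=G_n[\tilde C]$, $\theta=\rho/\tilde\rho$ and $\pi(n)=\gamma_n(\nu,\nu)$. The hypothesis reads
\begin{gather}
\tilde\gamma_n(\nu,\nu)=\theta\,\pi(n),\qquad W_n[\tilde C-C](\nu,\xi)=0, \label{Eqn:Bd1}\\
\pi(n)\gamma_n(\xi,\xi)-\gamma_n(\nu,\xi)^2=\theta\,\pi(n)\tilde\gamma_n(\xi,\xi)-\tilde\gamma_n(\nu,\xi)^2. \label{Eqn:Bd2}
\end{gather}
These identities are homogeneous of degree at most four in $n$, so they hold for all $n\in\R^3$.

The positive definite form $\pi$ is irreducible over $\R$, and by (\ref{Eqn:Bd2}) it divides $\tilde\gamma_n(\nu,\xi)^2-\gamma_n(\nu,\xi)^2$ in $\R[n,\xi]$. Hence there are a sign and a linear form $\ell$ such that
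\[
\tilde\gamma_n(\nu,\xi)=\pm\gamma_n(\nu,\xi)+\ell(\xi)\pi(n)=\gamma_n(\nu,T\xi),\qquad T\xi=\pm\xi+\ell(\xi)\nu.
\]
Taking $\xi=\nu$ gives $T\nu=\theta\nu$. The left side of (\ref{Eqn:Bd2}) is unchanged when $\xi$ is replaced by $T\xi$. Therefore $\gamma_n(T\xi,T\xi)=\theta\tilde\gamma_n(\xi,\xi)$, that is,
\begin{align}
b_C(e,T\xi)=\theta\,b_{\tilde C}(e,\xi). \label{Eqn:Bd3}
\end{align}
Using (\ref{Eqn:Swap}) for both tensors, we obtain
\[
b_C(\nu,T\xi)=\theta\,b_{\tilde C}(\xi,\nu)=b_C(\xi,T\nu)=\theta^2\,b_C(\nu,\xi).
\]
A nonzero $\xi\in\ker\ell$ gives $\theta=1$. So $\rho=\tilde\rho$, and $T$ preserves the positive definite form $b_C(\nu,\cdot)$.

Suppose that the sign is plus. Then $\ell(\nu)=0$ and $T^k\xi=\xi+k\ell(\xi)\nu$. The powers of $T$ are bounded, so $\ell=0$, and (\ref{Eqn:Bd3}) gives $C=\tilde C$.

Suppose that the sign is minus. Then $\ell(\nu)=2$, so $\R^3=\ker\ell\oplus\R\nu$. Let $B=\tilde C-C$. By (\ref{Eqn:Bd3}), $b_B(\cdot,\xi)=0$ for $\xi=\nu$ and for $\xi\in\ker\ell$. The tensor $c_{ikl}=B_{ijkl}\nu_j$ is symmetric in $k,l$, and by (\ref{Eqn:Bd1}) also in $i,k$. It is thus totally symmetric. We have $c(e,e,\nu)=b_B(e,\nu)=0$ for all $e$. For $\xi\in\ker\ell$ the quadratic form $b_B(\xi,\cdot)$ vanishes by (\ref{Eqn:Swap}), so $c(\xi,\xi,\xi)=b_B(\xi;\nu,\xi)=0$. Hence $c=0$. Finally, for $\xi\in\ker\ell$ and $t\in\R$,
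\[
b_B(e,\xi+t\nu)=b_B(e,\xi)+2t\,c(e,e,\xi)+t^2\,b_B(e,\nu)=0,
\]
and $B=0$.
\end{proof}

For Lemma \ref{Lemma:Rigidity} we regard the relations (\ref{Eqn:Equivalence}), for all axes together, as one system of partial differential equations. The next lemma says that its symbol is injective at every nonzero \emph{complex} covector.

\begin{lemma} \label{Lemma:Symbol}
Let $a$ be a constant strongly convex tensor. For the axial family, assume also that $a$ satisfies the inequality in Assumption \ref{Assump:Axial}. Let $\eta\in\C^3\setminus\{0\}$. Suppose that a complex elastic tensor $B$, a number $r\in\C$ and vectors $v_n\in\C^3$ satisfy
\begin{subequations} \label{Eqn:Sym}
\begin{gather}
G_n[B](\xi,\xi)=2\,(v_n\cdot\xi)\,G_n[a](\xi,\eta), \label{Eqn:Sym1}\\
r+v_n\cdot\eta=0, \label{Eqn:Sym2}\\
W_n[B+ra](\eta,\xi)=0 \label{Eqn:Sym3}
\end{gather}
\end{subequations}
for all $n\in\Ax$ and $\xi\in\C^3$. Then $B$, $r$ and all $v_n$ vanish.
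\end{lemma}

\begin{proof}
Let $p(n)=G_n[a]\eta$. Its three components are quadratic forms in $n$, and $p(n)\neq0$ for real $n\neq0$. It suffices to prove $B=0$, since (\ref{Eqn:Sym1}) and (\ref{Eqn:Sym2}) then give $v_n=0$ and $r=0$. We will use several times that a complex linear form vanishes at some nonzero point of $\R^3$.

\emph{Case 1: the components of $p$ have no nonconstant common factor.} Then $p(n)\cdot\xi$ is irreducible in $\C[n,\xi]$. For fixed $w\in\C^3$, the polynomial
\[
G_n[B]\big(w\times p(n),\,w\times p(n)\big)
\]
is homogeneous of degree six in $n$. It vanishes on $\Ax$ by (\ref{Eqn:Sym1}), hence for all $n\in\C^3$. If $p(n)\neq0$, the vectors $w\times p(n)$ fill the plane $p(n)\cdot\xi=0$. Thus, for a nonzero component $p_i$ of $p$, the product $p_i(n)\,G_n[B](\xi,\xi)$ vanishes wherever $p(n)\cdot\xi$ does.

By the Nullstellensatz, $p(n)\cdot\xi$ divides this product, and hence divides $G_n[B](\xi,\xi)$. Comparing degrees, the quotient is a linear form $v\cdot\xi$ independent of $n$. Therefore
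\[
b_B(e,\xi)=(v\cdot\xi)\,b_a(e;\xi,\eta).
\]
Choose a real $e\neq0$ with $v\cdot e=0$. Then $b_B(e,\xi)=b_B(\xi,e)=0$ for all $\xi$, whereas the linear form $b_a(e;\cdot,\eta)$ is nonzero. So $v=0$ and $B=0$.

\emph{Case 2: the components of $p$ have a nonconstant common factor.} It has no nonzero real zero, so it is quadratic. Hence there are $w\in\C^3\setminus\{0\}$ and a quadratic form $Z$ such that
\begin{align}
b_a(e;\xi,\eta)=Z(e)\,(w\cdot\xi). \label{Eqn:Split}
\end{align}
Here $Z(e)\neq0$ for real $e\neq0$.

For the axial family this case cannot occur. Take $\xi\neq0$ with $w\cdot\xi=0$. Then $a(e\odot\xi,e\odot\eta)=0$ for all $e$, and polarizing at the pair $\bar\eta,\bar\xi$ gives
\[
a(\bar\eta\odot\xi,\bar\xi\odot\eta)+a(\bar\xi\odot\xi,\bar\eta\odot\eta)=0.
\]
The first term has the form $a(Y,\bar Y)$ with $Y\neq0$, so it is positive. The second is nonnegative by hypothesis, since $\bar\xi\odot\xi=(\operatorname{Re}\xi)^{\otimes2}+(\operatorname{Im}\xi)^{\otimes2}$ and likewise for $\eta$. This is a contradiction.

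Consider now the circular family. The matrix $\bar\eta\odot\eta$ is real and nonzero, so $b_a(\bar\eta,\eta)>0$, and (\ref{Eqn:Split}) shows that $w\cdot\eta\neq0$. If $w\cdot\xi=0$, then (\ref{Eqn:Sym1}) gives $G_n[B](\xi,\xi)=0$ on $\Ax$, and so $b_B(\cdot,\xi)=0$. Thus $w\cdot\xi$ divides $b_B(e,\xi)$, and by (\ref{Eqn:Swap}) so does $w\cdot e$. For some symmetric matrix $Q$ we therefore have
\[
b_B(e,\xi)=(w\cdot e)(w\cdot\xi)(e\cdot Q\xi),\qquad\text{that is,}\qquad2B_{ijkl}=w_iw_jQ_{kl}+Q_{ij}w_kw_l .
\]
Equation (\ref{Eqn:Sym1}) at $\xi=\eta$, together with (\ref{Eqn:Sym2}), gives $G_n[B+2ra](\eta,\eta)=0$ on $\Ax$. Hence $b_B(e,\eta)=-2r\,b_a(e,\eta)$, and after division by $w\cdot\eta$,
\[
(w\cdot e)(e\cdot Q\eta)=-2r\,Z(e).
\]
A real $e\neq0$ with $w\cdot e=0$ shows that $r=0$, and then $Q\eta=0$. Finally, $\Ax$ spans $\R^3$, so (\ref{Eqn:Sym3}) says that
\[
2B_{ijkl}\eta_j=(w\cdot\eta)\,w_iQ_{kl}
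\]
is symmetric in $i,k$. Contracting $w_iQ_{kl}=w_kQ_{il}$ with $\eta_i$ yields $(w\cdot\eta)Q=0$. So $B=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma:Rigidity}]
\emph{Step 1: a first-order system.} Extend $\tilde a$ to a smooth elastic tensor field on $\R^3$, and $\tilde\rho$ to a smooth positive function. On $\clo\Omega$ define
\[
V_n=\Psi_n-\mathrm{id},\qquad Y_n=DV_n,\qquad B=\tilde a-a,\qquad r=\log(\tilde\rho/\rho).
\]
Collect these functions, for all $n\in\Ax$, into $U\in C^\infty(\clo\Omega;\R^d)$, where $B$ contributes its 21 independent components. By hypothesis $U=0$ on $\Gamma$. We must prove that $U=0$ everywhere.

Regarding $\tilde a$, $\tilde\rho$ and hence $\tilde X_n$ as given, we write (\ref{Eqn:Equivalence}) as
\begin{subequations}
\begin{gather}
G_n[\tilde a(x+V_n)]=(I+Y_n)\,G_n[\tilde a-B]\,(I+Y_n)^T, \label{Eqn:Sys1}\\
\tilde\rho(x+V_n)\det(I+Y_n)=\tilde\rho\,e^{-r}, \label{Eqn:Sys2}\\
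\tilde X_n^k(x+V_n)=(I+Y_n)_{kl}\;\tilde\rho^{-1}e^{r}\,\partial_j\big(\tilde\rho\,e^{-r}\,W_n[\tilde a-B]^{jl}\big). \label{Eqn:Sys3}
\end{gather}
\end{subequations}
Form the system that consists of the first derivatives of (\ref{Eqn:Sys1}) and (\ref{Eqn:Sys2}), equation (\ref{Eqn:Sys3}) itself, and
\begin{align}
DV_n=Y_n,\qquad\partial_j(Y_n)_{kl}=\partial_l(Y_n)_{kj}. \label{Eqn:Sys4}
\end{align}
It has the form $E_j(x,U)\partial_jU=F_0(x,U)$, with $E_j$ and $F_0$ smooth on $\clo\Omega\times\R^d$. The zero function is a solution. So $F_0(x,0)=0$, and $F_0(x,U)=F(x,U)U$ with $F$ smooth. Inserting our function $U(x)$ in the coefficients, we obtain a linear system
\begin{align}
E_j(x)\,\partial_jU=F(x)\,U\qquad\text{on }\clo\Omega \label{Eqn:Linear}
\end{align}
with smooth coefficients.

\emph{Step 2: the symbol.} Let $U(x)=0$ and $\eta\in\C^3\setminus\{0\}$. We claim that $E(x,\eta)=E_j(x)\eta_j$ is injective on $\C^d$. Let $((\dot V_n,\dot Y_n)_{n\in\Ax},\dot B,\dot r)$ lie in its kernel. The rows coming from (\ref{Eqn:Sys4}) give $\dot V_n=0$ and $\dot Y_n=v_n\eta^T$ for some $v_n\in\C^3$. Since $\tilde a(x)=a(x)$, the remaining rows give
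\[
G_n[\dot B]=\dot Y_nG_n[a]+G_n[a]\dot Y_n^T,\qquad\tr\dot Y_n+\dot r=0,\qquad\eta_jW_n[\dot B+\dot ra]^{jl}=0.
\]
These are the equations (\ref{Eqn:Sym}), and the claim follows from Lemma \ref{Lemma:Symbol}.

\emph{Step 3: continuation.} Let $\mathcal Z\subset\clo\Omega$ be the closed set where $U$ vanishes to infinite order. At a point $x\in\Gamma$ the matrix $E(x,\nu)$ is injective. Multiplying (\ref{Eqn:Linear}) by a smooth left inverse near $x$, we express the normal derivative of $U$ linearly through $U$ and its tangential derivatives. Induction on the number of normal derivatives gives $\Gamma\subset\mathcal Z$.

Let $x_0\in\mathcal Z$. By Step 2, the $d\times d$ minors of $E(x_0,\eta)$ have no common zero in $\C^3$ other than the origin. By the Nullstellensatz, the ideal that they generate contains all monomials of some degree $k\geq1$. By Cramer's rule, each minor times the identity matrix is a polynomial left multiple of $E(x_0,\eta)$. Thus
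\[
\eta^\alpha I=R_\alpha(\eta)\,E(x_0,\eta),\qquad|\alpha|=k,
\]
for matrix polynomials $R_\alpha$ homogeneous of degree $k-1$. Applying $R_\alpha(\partial)$ to (\ref{Eqn:Linear}) gives
\[
\partial^\alpha U=R_\alpha(\partial)\Big[\big(E_j(x_0)-E_j(x)\big)\partial_jU+FU\Big].
\]
On the right, the derivatives of $U$ of order $k$ have coefficients $O(|x-x_0|)$. They can be absorbed in a small relative neighborhood of $x_0$ in $\clo\Omega$, where we obtain
\[
|\nabla^kU|\leq K\sum_{j<k}|\nabla^jU|
\]
for a constant $K$. Gronwall's inequality for $(U,\nabla U,\dots,\nabla^{k-1}U)$, along curves in $\clo\Omega$ starting at $x_0$, shows that $U=0$ near $x_0$.

Hence $\mathcal Z$ is open, closed and nonempty in the connected set $\clo\Omega$, and $U=0$. So $\Psi_n=\mathrm{id}$, which gives $\Omega=\tilde\Omega$. Finally, $r=0$ and $B=0$ give $\rho=\tilde\rho$ and $C=\tilde C$.
\end{proof}

\end{document}
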